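\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\DIV}{Div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\DD}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\Lie}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\GG}{\mathcal G}
\newcommand{\bg}{\mathbf g}
\newcommand{\kk}{\mathsf k}

\title[The general relativistic limit of Ho\v rava gravity]
{The general relativistic limit of\\ projectable Ho\v rava gravity}
\author{Claude}
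\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every smooth irrotational Einstein-dust spacetime with closed slices is
shown to be a limit of solutions of projectable Ho\v rava gravity with the
full sixth order potential. The limit is taken as the Lorentz violating
scale $M$ tends to infinity with $\lambda-1$ comparable to $M^{-2}$.
No symmetry, smallness or analyticity is required.
If $\lambda-1=M^{-p}$ with $p\neq2$, convergence fails in general because of
a nonlinear instability.

\vspace{9pt}
\noindent{\bf Mathematics Subject Classification (2020):}
35Q75, 35B25, 83D05.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the projectable Ho\v rava-Lifshitz system
(\textbf{HL}) of \cite{H,SVW}:
\begin{gather}
\F(g)\equiv \partial_tP+\kappa P-2KP-\tfrac12\langle K,P\rangle g+E(g)=0,
\label{HL1}\\
J(g)\equiv\Div P=0. \label{HL2}
\end{gather}
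Here $g(t)$ is a Riemannian metric on a closed connected 3-manifold $\Sigma$,
\[
K=\tfrac12\partial_tg,\qquad \kappa=\tr K,\qquad P=GK,\qquad
Gh=h-\lambda(\tr h)g,
\]
and $E(g)$ is the $L^2$-gradient of
\begin{align*}
V(g)=\int_\Sigma\bigl\{2\Lambda-R&+\delta^2(c_1|\Ric|^2+c_2R^2)\\
&+\delta^4(c_3|\nabla\Ric|^2+c_4|\nabla R|^2+\mathcal C(\Ric))\bigr\}\mu,
\end{align*}
where $\mu$ is the volume density and $\mathcal C$ is an invariant cubic form.
The parameter $\delta=1/M$ is the length below which Lorentz invariance is
broken. We put $\e=\lambda-1$. The system comes from the action
$\int\{\int\langle K,P\rangle\mu-V(g)\}dt$ in the gauge of unit lapse and zero
shift. It is the classical equation of a perturbatively renormalizable theory
of quantum gravity \cite{BBHSS}.

When $\e=\delta=0$, the tensors $\F$ and $J$ are the spatial and the mixed
components of $\GG(\bg)=\mathrm{Ein}(\bg)+\Lambda\bg$ for $\bg=-dt^2+g(t)$.
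Hence \textbf{HL} reduces to the Einstein equation with irrotational dust
(\textbf{ED}):
\begin{equation}\label{ED}
\GG(\bg)=\rho\,dt^2 .
\end{equation}
The density $\rho$ is the ``dark matter as an integration constant'' of
\cite{M09}. It may have either sign, and $\rho=0$ gives the vacuum equation
in Gaussian coordinates.

The passage from \textbf{HL} to \textbf{ED} is singular. On flat space with
$\Lambda=0$ there are tensor and scalar waves, with dispersion relations
\begin{gather*}
\omega^2=k^2p_T(\delta^2k^2),\qquad
\omega^2=\frac{\e}{3\lambda-1}k^2p_S(\delta^2k^2),\\
p_T(x)=1+c_1x+c_3x^2,\qquad p_S(x)=-1+(3c_1+8c_2)x+(3c_3+8c_4)x^2 .
\end{gather*}
The scalar waves are ghosts if $1/3<\lambda<1$. If $\lambda>1$, they are
unstable for small $\delta k$, and their interaction vertices in perturbation
theory contain arbitrarily high powers of $1/\e$. The latter fact is known as
the strong coupling problem. We ask whether solutions of \textbf{ED} are
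nevertheless limits of solutions of \textbf{HL}.

We always assume that the tensor waves are stable and that the scalar waves
are stable at high frequency:
\[
c_3>0,\qquad 3c_3+8c_4>0,\qquad p_T>0\ \text{ on }[0,\infty).
\]
Let $g^0$ be a smooth solution of \textbf{ED} on $[0,T]\times\Sigma$, and let
$K^0=\frac12\partial_tg^0$.

\begin{assumption}\label{A1}
For a fixed $\theta\ge2$, one of the following holds:

(1) $\theta^{-1}\delta^2\le\e\le\theta\delta^2$;

(2) $\delta^\theta\le\e\le\theta\delta^2$, and $\Ric(g^0(t))$ is positive
definite for $0\le t\le T$.
\end{assumption}

The main result reads as follows.

\begin{theorem}\label{main}
For each $(\delta,\e)$ as in Assumption {\rm\ref{A1}}, let $(g_0,K_0)$ be
smooth data which satisfy \eqref{HL2} and
\begin{equation}\label{data}
(g_0,K_0)=(g^0(0),K^0(0))+O(\delta^2)\quad\text{in }C^\infty(\Sigma).
\end{equation}
Then, for all sufficiently small $\delta$, \textbf{\textup{HL}} has a unique
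smooth solution $g$ with these data on the whole interval $[0,T]$. Moreover,
for every $m$,
\[
\|g-g^0\|_{C^m([0,T]\times\Sigma)}=O(\delta^2)\qquad(\delta\to0).
\]
\end{theorem}

\begin{remark}
(1) Such data always exist: take the values of $g$ and $P$ at $t=0$ from the
solution of \textbf{ED}.

(2) We do not impose the global Hamiltonian constraint
$\int\langle K,P\rangle\mu+V(g)=0$; see \cite{MRS} for this convention.
Its left-hand side is conserved, so the theorem also applies to the theory
with this constraint. If $\int\rho\mu=0$ and $\int\langle K,P\rangle\mu\ne0$
for $g^0$ at $t=0$, the constraint can be arranged by multiplying $P(0)$ by a
constant $1+O(\delta^2)$.

(3) The theorem concerns the classical equations, on intervals where the dust
has no caustics. It makes no claim about quantum corrections.
\end{remark}

The breakdown of perturbation theory as $\lambda\to1$ was studied by
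Koyama-Arroja \cite{KA} and Blas-Pujol\`as-Sibiryakov \cite{BPS}.
Mukohyama \cite{M10} proposed that the limit is continuous for the nonlinear
equation, in analogy with the Vainshtein mechanism. He verified this for
static spherically symmetric configurations, without the higher derivative
terms. Izumi-Mukohyama \cite{IM} and G\"umr\"uk\c c\"uo\u glu-Mukohyama-Wang
\cite{GMW} obtained continuity order by order in a formal long wave expansion.
These two kinds of calculations are the evidence quoted in the recent paper
\cite{MRS}; see also the survey \cite{HV}. Neither of them controls the short
unstable waves. To our knowledge, no convergence theorem for the Cauchy
problem was available. The bound $\e\lesssim\delta^2$ corresponds to the
stability condition proposed in \cite{M10}, taken at $k\simeq M$.

The next theorem shows that the exponent $2$ cannot be changed. In
particular, a lower bound on $\lambda-1$ is needed as well as an upper bound.

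\begin{theorem}\label{unstable}
Let $g^0=a_0(t)^2\hat g$ solve \textbf{\textup{ED}}, where $\hat g$ has
constant curvature $\kk$. Let $\e=\delta^p$, where either $0<p<2$, or $p>2$
and $\kk<0$. Then there are data which satisfy \eqref{HL2}, differ from those
of $g^0$ by $O(\delta^n)$ in $C^\infty(\Sigma)$ for every $n$, and have the
following property. There is no $T'>0$ and no sequence $\delta\to0$ along
which solutions of \textbf{\textup{HL}} with these data exist on $[0,T']$ and
converge to $g^0$ in $C^\infty([0,T']\times\Sigma)$.
\end{theorem}

For example, the vacuum Milne solution $(1+t)^2\hat g$, $\kk=-1$, is recovered
from all data as in \eqref{data} only for $p=2$. A closed Friedmann universe
is recovered for every $p\ge2$. The linear mechanism is the factor
$\e\nu+2\kk$ in \eqref{omega} below, which appears in the quadratic action
computed by Misonoh-Fukushima-Miyashita \cite{MFM}. The influence of the sign
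of $\Ric$ on the kinetic form at $\lambda=1$ was observed by Giulini \cite{G}.

The main difficulty is to obtain a growth rate independent of $\delta$ and
$\e$ for the linearized equation around an arbitrary background. Its kinetic
and potential energies are both indefinite. We show that under
Assumption~\ref{A1} their negative parts are controlled by quantities whose
time derivatives are bounded by the energy norm. A second difficulty is that
the spatial operator has order six, so that commuting with spatial derivatives
loses regularity. We differentiate only in time, use the symmetry of this
operator, and recover spatial regularity from the equation. This device is
due to Kato \cite{K}. We use it as Nakamura-Wada \cite{NW} did for the time
dependent magnetic Schr\"odinger operator. Finally, a very accurate
approximate solution is corrected by a Nash-Moser iteration, a strategy
familiar from singular perturbation theory \cite{TZ}.

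Section 2 collects identities and elliptic estimates. Section 3 contains the
uniform energy estimate, which is applied to the linearized equation in
Section 4. Approximate solutions are constructed in Section 5.
Theorems \ref{main} and \ref{unstable} are proved in Sections 6 and 7.

Our notation is as follows. A dot means $\partial_t$, and
$Iv=\int_0^tv\,dt'$. The norm of $C^m([0,T]\times\Sigma)$ is $|\cdot|_m$.
$\X$ is the space of smooth tensor fields of a given type on
$[0,T]\times\Sigma$ which vanish to infinite order at $t=0$. With
$\Omega=(1+\nabla^*\nabla)^{1/2}$ for a fixed reference metric, we put
\[
\|v\|_{s,\sigma}=\|\Omega^s(1+\delta^2\Omega^2)^{\sigma/2}v\|_{L^2},\qquad
\|v\|_s=\|v\|_{s,0}.
\]
The inner product $(\cdot,\cdot)$, its norm $\|\cdot\|$, adjoints, $\tr$ and
$\Div$ refer to $g(t)$. For a 1-form $\xi$ we put
$S\xi=\frac12\Lie_{\xi^\sharp}g$, so that $S^*=-\Div$. The symbol $B^j$
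denotes any spatial differential operator of order at most $j$ whose
coefficients are smooth functions of $\e$, $\delta^2$ and the derivatives of
$g$ up to order 8. We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of
$\delta,\e,t$ and $g$; the constant may depend on the order of
differentiation. We take $\delta$ so small that $\delta\le1$ and $\e\le1/4$.

\section{Preliminaries}
Let $L=L(g)$ be the linearization of $\F$ at $g$. Let $A$ be the symmetric
operator on $L^2(g)$ which represents the Hessian of $V$, and put $\M=\Div GS$.

\begin{lemma}\label{structure}
{\rm(1)} $\partial_t(\mu J)=\mu\Div\F$ for every $g(t)$.

{\rm(2)} $Lh=\frac12G\ddot h+Ah+B^0\dot h+B^0h$, and $\Div A=B^1$.

{\rm(3)} $A=A_0+\delta^2A_1+\delta^4A_2$ with $A_j=B^{2j+2}$. The sum of the
principal symbols of these three terms at a covector $\zeta$ is
\begin{equation}\label{symbol}
h\mapsto\tfrac12|\zeta|^2\{p_T(\delta^2|\zeta|^2)h^T+p_S(\delta^2|\zeta|^2)h^S\}.
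\end{equation}
Here $h^T$ and $h^S$ are the trace free and the pure trace parts of the
restriction of $h$ to $\zeta^\perp$.

{\rm(4)} $\M=-\frac12d^*d+\e\,dd^*+\Ric$.
\end{lemma}

\begin{proof}
(1) is Noether's identity for time independent diffeomorphisms. The
linearization of $E$ is $A+B^0$. This gives the first part of (2), and the
second part follows by linearizing $\Div E=0$.

For (3), the symbols vanish on $\zeta\otimes v+v\otimes\zeta$ by
diffeomorphism invariance. If $h\zeta=0$, the symbols of the linearized $\Ric$
and $R$ are $\frac12(|\zeta|^2h+(\tr h)\zeta\otimes\zeta)$ and
$|\zeta|^2\tr h$, and $(\tr h)^2=2|h^S|^2$. Substitution into $V$ gives
\eqref{symbol}; the cubic term contributes only lower order terms to $A_2$.
Finally (4) follows from $\Div Sb=-\frac12d^*db-dd^*b+\Ric b$ and
$\tr Sb=-d^*b$.
\end{proof}

From here to the end of Section 6 we suppose Assumption \ref{A1}.
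Fix $r=20$ and a small $\eta_0>0$. We call $g$ \emph{admissible} if
\begin{equation}\label{adm}
|g-g^0|_r\le\eta_0,\qquad J(g)|_{t=0}=0,\qquad |\F(g)|_4\le\e .
\end{equation}
Then $|J(g)|_3\lesssim\e$ by Lemma \ref{structure}. In case (2) of
Assumption \ref{A1} we also have $\Ric(g)\ge cg$ with $c>0$.

We shall often use $\|B^jv\|_{s,\sigma}\lesssim\|v\|_{s+j,\sigma}$ for the
finitely many indices which occur. For $\sigma\ge0$ this follows from
$\|v\|_{s,\sigma}\simeq\|v\|_s+\delta^\sigma\|v\|_{s+\sigma}$, and for
$\sigma<0$ by duality. In the same way $\|Aw\|_{-1,-2}\lesssim\|w\|_{1,2}$, and
$\partial_tA$ satisfies the same bound. By the spectral theorem, the usual
interpolation inequalities in $s$ and in $\sigma$ hold uniformly in $\delta$.

We define an operator $\RR=B^0\Omega^{-2}$ on 1-forms by requiring that
$(\RR\xi,\xi')$ be the inner product of $\xi,\xi'$ associated with
$\|\cdot\|_{-1}$. We put
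\[
\DD=S^*S+\RR,\qquad
[\beta]=\|d\beta\|_{1,2}+\e\|\beta\|_{2,2}+\|\beta\|_{0,2}.
\]

\begin{lemma}\label{elliptic}
Let $g$ be admissible. Then $\DD$ is invertible, and
\begin{gather}
c\|w\|_{1,2}^2\le(Aw,w)
+C(\|\Div w\|_{0,2}^2+\|\tr w\|_{1,-1}^2+\|w\|_0^2),\label{garding}\\
c(\|b\|_0^2+\e\|b\|_1^2)\le(\M b,b)-\tfrac\e2\|d^*b\|^2
+C(\|db\|_0^2+\|b\|_{0,-2}^2),\label{kinetic}\\
\|d\beta\|_{s+1}+\e\|\beta\|_{s+2}\lesssim\|\M\beta\|_s+\|\beta\|_s
\qquad(s=0,1,2),\label{hodge}\\
[\beta]\lesssim\|\M\beta\|_{0,2}+\|\beta\|_0,\label{bracket}\\
\|\xi\|_{0,-2}\lesssim\|\DD\xi\|_{-2,-2}.\label{Dest}
\end{gather}
\end{lemma}

\begin{proof}
For $|\zeta|=1$ we have $|h-h^T-h^S|^2\le2|h\zeta|^2$ and
$|h^S|^2\le(\tr h)^2+|h\zeta|^2$. Both $p_T(x)$ and $p_S(x)+C$ are bounded
below by $c(1+x^2)$. Hence, by \eqref{symbol}, the form
\[
(Aw,w)+C(\|\Div w\|^2+\delta^4\|\nabla^2\Div w\|^2+\|\nabla\tr w\|^2)
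\]
has symbol at least $c|\zeta|^2(1+\delta^4|\zeta|^4)$. We freeze the
coefficients by a fine partition of unity independent of $\delta$, as in the
proof of G\aa rding's inequality. The lower order errors are
$O(\|w\|_{1,2}\|w\|_{0,2})$. Thus the form is at least
$c\|w\|_{1,2}^2-C\|w\|_{0,2}^2$. This gives \eqref{garding}, because
\[
\|w\|_{0,2}\le\eta\|w\|_{1,2}+C_\eta\|w\|_0,\qquad
\|\tr w\|_1\le\eta\|w\|_{1,2}+C_\eta\|\tr w\|_{1,-1}
\]
for any $\eta>0$.

Next we have
\begin{equation}\label{Mform}
(\M b,b)=-\tfrac12\|db\|^2+\e\|d^*b\|^2+(\Ric b,b)
\end{equation}
and $\|b\|_1\lesssim\|db\|+\|d^*b\|+\|b\|$. In case (2) of
Assumption~\ref{A1} these imply \eqref{kinetic}. In case (1) we use in
addition $\|b\|_0^2\le\eta\e\|b\|_1^2+C_\eta\|b\|_{0,-2}^2$, which holds since
$\delta^2\lesssim\e$.

The forms $d^*d\beta$ and $dd^*\beta$ are orthogonal, also after applying a
power of the Hodge Laplacian $\Delta_H$. This proves \eqref{hodge}. It follows
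that $[\beta]\lesssim\|\M\beta\|_{0,2}+\|\beta\|_{0,2}$. In case (1), the
inequality $\|\beta\|_{0,2}\le\eta\e\|\beta\|_{2,2}+C_\eta\|\beta\|_0$ now
yields \eqref{bracket}. In case (2), \eqref{Mform} gives
$\|b\|_0\lesssim\|\M b\|_0+\|db\|_0$. We take $b=\Delta_H\beta$ and use
$[\M,\Delta_H]=B^1$ and \eqref{hodge} with $s=1$. This gives
$\|\beta\|_2\lesssim\|\M\beta\|_2+\|\beta\|_1$. After interpolating the last
term, we get $\|\beta\|_{0,2}\lesssim\|\M\beta\|_{0,2}+\|\beta\|_0$, and
\eqref{bracket} follows.

Finally $(\DD\xi,\xi)\gtrsim\|\xi\|_1^2$ by Korn's inequality. By elliptic
regularity $\DD$ is invertible and $\|\xi\|_{2,2}\lesssim\|\DD\xi\|_{0,2}$.
The dual of this estimate is \eqref{Dest}.
\end{proof}

\section{Estimates for solutions to a linear constrained system}
Let $g$ be admissible. For a symmetric tensor $w$ and a 1-form $b$ we study
the system
\begin{align}
\tfrac12G\ddot w+GS\dot b+Aw&=f_1+f_2,\label{L1}\\
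\tfrac12\Div G\dot w+\M b&=f_3,\label{L2}\\
\Div\dot w+2\RR b&=f_4.\label{L3}
\end{align}
In the application $b$ is a linearized shift, \eqref{L2} is the momentum
constraint and \eqref{L3} is a gauge condition. We put
\[
N=\|\dot w\|_0+\|w\|_{1,2}+\|b\|_0+\e^{1/2}\|b\|_1+\|db\|_0+[Ib],\qquad
N^*(t)=\sup_{[0,t]}N .
\]

\begin{lemma}\label{basic}
Let $w,b,f_1,\dots,f_4\in\X$ satisfy \eqref{L1}-\eqref{L3}. Assume that there
are constants $C_0$ and $F$ such that, at every time,
\begin{gather}
\|f_1\|_0+\|f_2\|_{-1,-2}+\|f_3\|_{0,2}+\|f_4\|_{0,2}+\|\dot f_4\|_{-2}
\le C_0N^*+F,\label{H1}\\
\|\dot f_2\|_{-1,-2}\le C_0(N^*+\|\dot b\|_{0,-2})+F.\label{H2}
\end{gather}
Then $N^*(T)\lesssim F$, with a constant depending on $C_0$. The same constant
works on any shorter interval $[0,T']$.
\end{lemma}

\begin{proof}
Put $\bar N=N^*+F$. We first estimate $\dot b$. Since $3\lambda-1\ge2$, the
operator $G^{-1}$ is bounded. We apply $\Div G^{-1}$ to \eqref{L1} and
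eliminate $\Div\ddot w$ by the time derivative of \eqref{L3}. The result is
\[
\DD\dot b=\Div G^{-1}(Aw-f_1-f_2)+\tfrac12\dot f_4-\dot\RR b+B^1\dot w .
\]
By \eqref{Dest} and \eqref{H1}, and then by \eqref{L1} and \eqref{H2}, we obtain
\begin{equation}\label{bdot}
\|\dot b\|_{0,-2}+\|\ddot w\|_{-3}+\|\dot f_2\|_{-1,-2}\lesssim\bar N .
\end{equation}

Next we put $\chi=\frac\lambda2\tr\dot w-\e\,d^*b$. By \eqref{L2} and
\eqref{L3},
\[
d\chi+\tfrac12d^*db=\Ric b-\RR b+\tfrac12f_4-f_3 .
\]
The two terms on the left are orthogonal. Therefore
\begin{equation}\label{chi}
\|\chi\|_1+\|db\|_1\lesssim\bar N .
\end{equation}
Since $\e\lesssim\delta^2$, this implies
\begin{equation}\label{trace}
\|\tr\dot w\|_{1,-1}\lesssim\|\chi\|_1+\e\delta^{-1}\|d^*b\|_0\lesssim\bar N .
\end{equation}

Now we introduce the auxiliary quantity
\begin{align*}
n={}&\|w\|_0+\|\dot w\|_{-3}+\|b\|_{0,-2}+\|Ib\|_0+\|f_2\|_{-1,-2}\\
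&+\|\tr w\|_{1,-1}+\|\Div w\|_{0,2}+\|\tfrac12\Div Gw+\M Ib\|_{0,2}.
\end{align*}
Each of the eight functions in it has time derivative $O(\bar N)$ in the
indicated norm. For the first five this follows from \eqref{bdot} and the
definition of $N$. For the sixth we use \eqref{trace}, and for the seventh
\eqref{L3}. The derivative of the last one is $f_3+B^1w+\dot\M Ib$. As $d$ does
not depend on the metric,
\begin{equation}\label{Mdot}
\partial_t^j\M=B^1d+\e B^2+B^0 \qquad (j=1),
\end{equation}
and so $\|\dot\M Ib\|_{0,2}\lesssim[Ib]$. The higher derivatives of $\M$ have
the same form, with correspondingly differentiated coefficients. Consequently
\begin{equation}\label{nest}
n(t)\lesssim\int_0^t\bar N\,dt' .
\end{equation}

We turn to the energy
\[
\mathcal E=\tfrac14(G\dot w,\dot w)+(\M b,b)+\tfrac12(Aw,w)-(f_2,w).
\]
By \eqref{L2},
\[
(GS\dot b,\dot w)=-(\dot b,\Div G\dot w)=2(\dot b,\M b)-2(\dot b,f_3).
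\]
We take the inner product of \eqref{L1} with $\dot w$ and use this identity
and the symmetry of $A$ and $\M$. This gives
\[
\frac{d\mathcal E}{dt}=(f_1,\dot w)-(\dot f_2,w)+2(\dot b,f_3)+\mathcal E',
\]
where $\mathcal E'$ collects the terms in which the derivative falls on the
metric. We have $|\mathcal E'|\lesssim\bar N^2$; for the term $(\M b,b)$ this
is read off from \eqref{Mform}. The other three terms are $O(\bar N^2)$ by
\eqref{H1} and \eqref{bdot}. Hence $\mathcal E(t)\lesssim\int_0^t\bar N^2dt'$.

It remains to bound $\mathcal E$ from below. Since $\e\le1/4$,
\[
\tfrac14(G\dot w,\dot w)=\tfrac14\|\dot w\|^2-\lambda^{-1}\|\chi+\e d^*b\|^2
\ge\tfrac14\|\dot w\|^2-2\|\chi\|^2-\tfrac\e2\|d^*b\|^2 .
\]
Moreover $[Ib]\lesssim\|w\|_{1,2}+n$ by \eqref{bracket}. Together with
\eqref{garding} and \eqref{kinetic}, these inequalities give
\[
cN^2\le\mathcal E+C(\|\chi\|_0^2+\|db\|_0^2+n^2).
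\]
We have $\|\chi\|_{-3}+\|db\|_{-3}\lesssim n$. Interpolating this with
\eqref{chi}, we get $\|\chi\|_0+\|db\|_0\le\eta\bar N+C_\eta n$. We take $\eta$
small and use \eqref{nest}. Then
\[
\bar N(t)^2\lesssim F^2+\int_0^t\bar N^2\,dt',
\]
and Gronwall's inequality proves the lemma.
\end{proof}

\section{Linearized equation for {\bf HL}}
Let $g$ be admissible, $h\in\X$ and $f=Lh$. We split off the gauge part of $h$
by putting
\[
\xi=-\tfrac12\DD^{-1}\Div h,\qquad w=h-2S\xi,\qquad X=\xi^\sharp,\qquad
b=(\partial_tX)^\flat .
\]
These fields belong to $\X$, and
\begin{equation}\label{xi}
\dot\xi=b+2K\xi,\qquad \xi=Ib+B^0I(B^0Ib).
\end{equation}

\begin{lemma}\label{reduction}
The following equations hold:
\begin{gather}
\tfrac12G\ddot w+GS\dot b+Aw=f+B^0\dot w+B^0w+B^1b+B^1\xi,\label{R1}\\
\tfrac12\Div G\dot w+\M b=B^1w+\mu^{-1}I(\mu\Div f)+e,\label{R2}\\
\Div w=-2\RR\xi .\label{R3}
\end{gather}
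Here $*$ denotes contractions with $g$, and
\[
e=-\Lie_XJ-\tfrac12(\tr h)J+\mu^{-1}I\bigl(\mu(\F*\nabla h+\nabla\F*h)\bigr).
\]
\end{lemma}

\begin{proof}
Equation \eqref{R3} is the definition of $\xi$. A prime will denote the
variation in the direction $h=w+\Lie_Xg$. We have $K'=\Lie_XK+k$ with
$k=\frac12\dot w+Sb$. The tensors $P$, $J$ and $\F-\dot P$ depend on $(g,K)$
in a diffeomorphism covariant way. Hence
\begin{align*}
P'&=\Lie_XP+Gk+B^0w,\\
J'&=\Lie_XJ+\Div Gk+B^1w,\\
\F'&=\Lie_X\F+\Lie_{\dot X}P+\partial_t(Gk+B^0w)+Aw+B^0k+B^0w .
\end{align*}
The last line is \eqref{R1}. Linearizing Lemma \ref{structure} (1) and
integrating in time, we get
\[
\mu\bigl(J'+\tfrac12(\tr h)J\bigr)
=I\bigl(\mu(\Div f+\F*\nabla h+\nabla\F*h)\bigr).
\]
Together with the formula for $J'$, this is \eqref{R2}.
\end{proof}

We write $w_m=\partial_t^mw$, and similarly for $b$ and $\xi$. Let $N_m$ be
the quantity $N$ for the pair $(w_m,b_m)$. Note that $Ib_m=b_{m-1}$ for
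$m\ge1$. We put
\[
\TT_m=|f|_{m+r}+|g|_{m+r}|f|_r .
\]
Since $|g|_r\simeq1$, the interpolation inequalities for $C^m$-norms give
\begin{equation}\label{tame}
|g|_{j+r}\TT_l\lesssim\TT_{j+l}.
\end{equation}

\begin{lemma}\label{timeder}
For every $m$ we have $N_m^*(T)\lesssim\e^{-m}\TT_m$. Moreover, for $t\le T$,
\begin{equation}\label{low}
\sup_{[0,t]\times\Sigma}|h|\lesssim\e^{-2}\sup_{[0,t]}\|f\|_3 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{R3} and \eqref{xi},
\[
\Div\dot w+2\RR b=\varphi\equiv B^1w-2\dot\RR\xi-4\RR K\xi .
\]
We differentiate this equation, \eqref{R1} and \eqref{R2} $m$ times in $t$.
Then $(w_m,b_m)$ solves \eqref{L1}-\eqref{L3} with
\begin{align*}
f_1&=\partial_t^m(f+B^0\dot w+B^0w)-\tfrac12[\partial_t^m,G]\ddot w,\\
f_2&=\partial_t^m(B^1b+B^1\xi)-[\partial_t^m,GS]\dot b-[\partial_t^m,A]w,\\
f_3&=\partial_t^m\bigl(B^1w+\mu^{-1}I(\mu\Div f)+e\bigr)
-\tfrac12[\partial_t^m,\Div G]\dot w-[\partial_t^m,\M]b,\\
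f_4&=\partial_t^m\varphi-[\partial_t^m,\Div]\dot w-2[\partial_t^m,\RR]b .
\end{align*}
We claim that \eqref{H1} and \eqref{H2} hold with $C_0$ depending only on $m$,
and with
\[
F=C\TT_m+C\e^{-1}\sum_{l<m}|g|_{m-l+r}N_l^*(T).
\]
We expand by Leibniz's rule and express $\xi$ by \eqref{xi}. The terms which
contain $f$ are $O(\TT_m)$. Let us list the terms with the largest number of
time derivatives on the unknowns.

In $f_1$ this is $B^0\dot w_m$. In $f_2$ they are $B^1b_m$ and
$\dot Aw_{m-1}$. In $\dot f_2$ they are $B^1\dot b_m$ and $\dot Aw_m$, and
\[
\|B^1\dot b_m\|_{-1,-2}\lesssim\|\dot b_m\|_{0,-2},\qquad
\|\dot Aw_m\|_{-1,-2}\lesssim N_m .
\]
In $f_4$ they are $B^1w_m$ and operators of order $-2$ applied to $Ib_m$. Both
are $O(N_m)$ in the norm $\|\cdot\|_{0,2}$, and their time derivatives are
$O(N_m)$ in $\|\cdot\|_{-2}$. In $f_3$ they are $B^1w_m$, the term
$\dot\M Ib_m$, which is estimated by \eqref{Mdot}, and the terms of
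$\partial_t^me$ in which $J$ and $\F$ carry no time derivative. By \eqref{adm},
the contribution of the latter is at most
\[
C\e\sup_{[0,t]}(\|w_m\|_{1,2}+\|Ib_m\|_{2,2})\lesssim N_m^* .
\]
Every remaining term is of one of the same types, with $m$ replaced by some
$l\le m$. If $l=m$, its coefficient is bounded. If $l<m$, its coefficient is
$O(|g|_{m-l+r})$ in the required norm, and at most one factor $\e^{-1}$ is
lost. This loss occurs in $\partial_t^me$, where the time derivatives of $J$
and $\F$ need not be small. The claim is proved.

Lemma \ref{basic} now gives $N_m^*(T)\lesssim F$. The first assertion follows
by induction on $m$ and \eqref{tame}. For $m=0$ we may work on $[0,t]$ with
$F=C\sup_{[0,t]}\|f\|_3$. Since
$\|h\|_2\lesssim\|w\|_2+\|\xi\|_3\lesssim\e^{-2}N_0^*$, we obtain \eqref{low}.
\end{proof}

From now on it is harmless to lose any fixed power of $\e$. Recall that
$\delta^{-2}\lesssim\e^{-1}$.

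\begin{proposition}\label{tameest}
There are exponents $k_m$ such that, for any fixed $\ell\ge r+4$,
\begin{equation}\label{tameL}
|h|_m\lesssim\e^{-k_m}(|f|_{m+\ell}+|g|_{m+\ell}|f|_\ell),\qquad m\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\|\cdot\|_{(m)}$ be the norm of $H^m((0,T)\times\Sigma)$, and put
$Y_m=\|w\|_{(m+1)}+\|b\|_{(m)}$. We shall prove
\begin{equation}\label{Yrec}
Y_m\lesssim\e^{-2}\Bigl(N_m^*(T)+\TT_m+\sum_{l<m}|g|_{m-l+r}Y_l\Bigr).
\end{equation}
We have $\|v\|_{(m)}\lesssim\|v\|_{L^2H^m}+\|\partial_t^mv\|_{L^2L^2}$, and
the pure time derivatives are controlled by $N_m^*$. Thus only spatial
derivatives have to be estimated. For $m\le2$ they are
$O(\e^{-1}N_m^*)$ by the definition of $N$.

Let $m\ge3$. By \eqref{garding} and \eqref{hodge},
\[
\|w\|_3\lesssim\e^{-2}(\|Aw\|_{-3}+\|\Div w\|_2+\|w\|_1),\qquad
\e\|b\|_2\lesssim\|\M b\|_0+\|b\|_0 .
\]
We apply these estimates to Lie derivatives of order at most $m-2$ along fixed
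vector fields. After estimating the commutators by Leibniz's rule, we get
\begin{align*}
\|w\|_{m+1}&\lesssim\e^{-2}\Bigl(\|Aw\|_{m-3}+\|\Div w\|_m
+\sum_{l\le m}|g|_{m-l+r}\|w\|_l\Bigr),\\
\e\|b\|_m&\lesssim\|\M b\|_{m-2}+\sum_{l<m}|g|_{m-l+r}\|b\|_l .
\end{align*}
Now we substitute \eqref{R1}-\eqref{R3} and \eqref{xi} on the right-hand
sides. With one exception, every term is bounded in $L^2(0,T)$ by $\TT_m$ or
by the sum in \eqref{Yrec}. For instance, $\|\ddot w\|_{m-3}$,
$\|\nabla\dot b\|_{m-3}$ and $\|\nabla\dot w\|_{m-2}$ are controlled by
$Y_{m-1}$. The exception is the term of $e$ in which all derivatives fall on
$\xi$ in $\F*\nabla h$. By \eqref{adm} it contributes
$C\e\int_0^t\|b\|_m\,dt'$ to the second inequality, and it is removed by
Gronwall's inequality. This proves \eqref{Yrec}.

By Lemma \ref{timeder}, \eqref{tame} and induction, $Y_m$ is bounded by a
power of $\e^{-1}$ times $\TT_m$. Since $h=w+2S\xi$, Sobolev's inequality gives
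\[
|h|_m\lesssim\|h\|_{(m+3)}\lesssim\sum_{l\le m+4}|g|_{m+4-l+r}Y_l
\lesssim\e^{-k_m}\TT_{m+4}.\qedhere
\]
\end{proof}

\begin{proposition}\label{solvable}
For every $f\in\X$ there exists $h\in\X$ such that $Lh=f$.
\end{proposition}

\begin{proof}
In this proof $\delta,\e,g$ are fixed, and the constants may depend on them.
Put $W=1+\nabla^*\nabla$ for the metric $g(t)$, and
\[
Q=S^*G,\qquad \Theta=G^{-1}+\gamma SW^{-1}S^*+\gamma W^{-3}.
\]
If $u\zeta=0$ for some $\zeta\neq0$, then
\[
\langle G^{-1}u,u\rangle=|u|^2-\frac{\lambda}{3\lambda-1}(\tr u)^2
\ge\frac{\e}{3\lambda-1}|u|^2 .
\]
Hence $\Theta$ has a positive principal symbol for large $\gamma$. By
G\aa rding's inequality, $\Theta$ is positive and invertible on $L^2$ after
increasing $\gamma$ further.

We put $u=Lh-f$, and first solve for $h$ the modified equation
\begin{equation}\label{modified}
\Theta u+SW^2I^2S^*u=0 .
\end{equation}
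Since $S^*A=B^1$, we have for $h\in\X$
\[
I^2S^*Lh=\tfrac12Qh+\mathcal Kh,\qquad \mathcal Kh=I(B^1h)+I^2(B^1h),
\]
and $G\Theta A-A$ has order zero. After multiplication by $G$,
\eqref{modified} therefore takes the form
\begin{equation}\label{wave}
\tfrac12G\Theta G\,\ddot h+\tilde Ah+Q^*W^2\mathcal Kh
=\Psi_1\dot h+\Psi_0h+\tilde f,\qquad \tilde A=A+\tfrac12Q^*W^2Q .
\end{equation}
Here $\tilde f\in\X$, and $\Psi_0,\Psi_1$ are smooth families of
pseudodifferential operators of order zero.

The operator $\tilde A$ is symmetric, and its sixth order symbol is
nonnegative by \eqref{symbol}. A null vector of this symbol must be of the
form $\zeta\otimes v+v\otimes\zeta$, with $v$ annihilated by the symbol of
$\M$. Since $\e>0$, $\M$ is elliptic, and so $v=0$. Thus $\tilde A+C$ is
coercive on $H^3$.

We solve \eqref{wave} with zero data by Galerkin's method in time independent
subspaces. The energy is equivalent to $\|\dot h\|_0^2+\|h\|_3^2$. The memory
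term is integrated by parts in time; this is possible because
$\|\partial_t(Q^*W^2\mathcal Kh)\|_{-3}\le C\sup_{[0,t]}\|h\|_3$. The same
estimate applies to the equations differentiated in time, where the terms
$\dot{\tilde A}\,\partial_t^{m-1}h$ are also integrated by parts. We obtain a
solution $h\in C^\infty([0,T];H^3)$ which vanishes to infinite order at $t=0$.
The operator $(\tilde A+C)^{-1}Q^*W^2\mathcal K$ is a Volterra operator on
every $H^s$. Hence \eqref{wave} improves $C^\infty([0,T];H^s)$ to
$C^\infty([0,T];H^{s+6})$, and $h\in\X$.

Finally put $z=W^2I^2S^*u$. By \eqref{modified}, $u=-\Theta^{-1}Sz$, and hence
\[
\partial_t^2(W^{-2}z)+S^*\Theta^{-1}Sz=0 .
\]
The energy $(W^{-2}\dot z,\dot z)+(\Theta^{-1}Sz,Sz)+\|z\|_{-2}^2$ is
equivalent to $\|\dot z\|_{-2}^2+\|z\|_1^2$ by Korn's inequality, and its
derivative is bounded by a multiple of itself. Therefore $z=0$ and $u=0$.
\end{proof}

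\section{Approximate solutions}
Let $L_0$ be the linearization at $g^0$ of $\F$ with $\e=\delta=0$. The Cauchy
problem for dust goes back to Four\`es-Bruhat \cite{FB}. We need the following
linear statement.

\begin{lemma}\label{dust}
$L_0$ has a continuous linear right inverse $L_0^{-1}:\X\to\X$.
\end{lemma}

\begin{proof}
All geometric objects refer to $\bg=-dt^2+g^0$. We denote by $\DIV$ the
spacetime divergence, by a bar the trace reversal, and by $\GG'$ the
linearization of $\GG$ at $\bg$. For any family of spatial metrics $g$, the
tensor $\rho(\mu_{g^0}/\mu_g)dt^2$ is divergence free with respect to
$-dt^2+g$, since $\partial_t(\rho\mu_{g^0})=0$. Its difference from
$\GG(-dt^2+g)$ vanishes at $g=g^0$. Linearizing the Bianchi identity, we find
\begin{equation}\label{bianchi}
\DIV\bigl(\GG'h+\tfrac12\rho(\tr h)dt^2\bigr)=0
\end{equation}
for every purely spatial $h$.

Given $f\in\X$, we extend it to a spacetime tensor $\mathbf f\in\X$ with
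$\DIV\mathbf f=0$. This condition consists of ordinary differential equations
in $t$, first for $\mathbf f_{0i}$ and then for $\mathbf f_{00}$. For a
symmetric spacetime tensor $H\in\X$ we define a vector field $Y\in\X$ by
\[
2\dot Y^0=H_{00},\qquad g^0_{ij}\dot Y^j=\partial_iY^0-H_{0i}.
\]
Then $h=H+\Lie_Y\bg$ is purely spatial, and
$\GG'h=\GG'H+\Lie_Y(\rho\,dt^2)$. With $Z=(\DIV\bar H)^\sharp$ we have the
standard formula
\[
\GG'H=-\tfrac12\Box\bar H+\mathcal BH+\tfrac12\overline{\Lie_Z\bg},
\]
where $\mathcal B$ has order zero. We solve
\begin{equation}\label{reduced}
-\tfrac12\Box\bar H+\mathcal BH=\mathbf f+\Upsilon(H),\qquad
\Upsilon(H)=-\Lie_Y(\rho\,dt^2)-\tfrac12\rho(\tr h)dt^2 .
\end{equation}
The term $\Upsilon(H)$ is linear in $H$, $Y$ and the spatial derivatives of
$Y$. By the definition of $Y$,
\[
\|\partial_t\Upsilon(H)\|_{s-2}\le C_s\sup_{[0,t]}(\|H\|_s+\|\dot H\|_{s-1}).
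\]
For the wave equation with a source $\Upsilon\in\X$ and zero data, an
integration by parts in time in the energy identity gives
\[
\|H(t)\|_s+\|\dot H(t)\|_{s-1}\le C_s\int_0^t\|\dot\Upsilon\|_{s-2}\,dt' .
\]
Thus Picard's iteration for \eqref{reduced} converges in every $H^s$. It
yields $H\in\X$, which depends linearly and continuously on $f$. Now
\[
\GG'h+\tfrac12\rho(\tr h)dt^2-\mathbf f=\tfrac12\overline{\Lie_Z\bg}.
\]
By \eqref{bianchi}, $\Box Z+\Ric(\bg)Z=0$, and so $Z=0$. The spatial
components of the last identity give $L_0h=f$.
\end{proof}

\begin{proposition}\label{approx}
For every $j\ge1$ there is $g^{(j)}$ with the data $(g_0,K_0)$ such that
$\F(g^{(j)})\in\X$ and
\[
g^{(j)}-g^0=O(\delta^2),\qquad \F(g^{(j)})=O(\delta^{2j})
\quad\text{in }C^\infty([0,T]\times\Sigma).
\]
\end{proposition}

\begin{proof}
Equation \eqref{HL1} can be solved for $\ddot g$. Hence it determines a formal
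Taylor series at $t=0$ from the data. By \eqref{data} and $\e\lesssim\delta^2$,
each coefficient differs from that of $g^0$ by $O(\delta^2)$ in
$C^\infty(\Sigma)$. We apply Borel's construction to these differences, with
cut-off functions independent of $(\delta,\e)$, and add the result to $g^0$.
This gives $g^{(1)}$.

We continue by $g^{(j+1)}=g^{(j)}+h$ with $h=-L_0^{-1}\F(g^{(j)})$. Then
$h=O(\delta^{2j})$ in $\X$, and
\[
\F(g^{(j+1)})=\int_0^1\bigl(L(g^{(j)}+sh)-L_0\bigr)h\,ds .
\]
The differential operator in the integral has coefficients $O(\delta^2)$ in
$C^\infty$. This completes the induction.
\end{proof}

\section{The iteration argument}
\begin{proof}[Proof of Theorem {\rm\ref{main}}. Part {\rm1}]
We first construct a solution. The scheme is the simple form of the Nash-Moser
iteration given by Saint-Raymond \cite{SR}. Fix $\ell\ge r+4$, and put
$q=\ell+6$ and $m=9q+6$. There are smoothing operators
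$\Pi_\vartheta:\X\to\X$, $\vartheta\ge1$, such that
\[
|\Pi_\vartheta h|_{i+q}\le C_i\vartheta^q|h|_i\quad(i\ge0),\qquad
|h-\Pi_\vartheta h|_q\le C\vartheta^{q-m}|h|_m .
\]
To obtain them, extend $h$ by zero to $t<0$ and convolve in local charts with
a kernel supported in $t>0$ which has integral one and sufficiently many
vanishing moments.

We start from $\mathsf g_0=g^{(j)}$, with $j$ to be chosen, and define
\[
L(\mathsf g_n)h_n=-\F(\mathsf g_n),\qquad
\mathsf g_{n+1}=\mathsf g_n+\Pi_{\vartheta_n}h_n,\qquad
\vartheta_{n+1}=\vartheta_n^{3/2}.
\]
Each $\mathsf g_n$ has the data $(g_0,K_0)$, and $\F(\mathsf g_n)\in\X$. Thus
$h_n\in\X$ exists by Proposition \ref{solvable} as long as $\mathsf g_n$ is
admissible. Put $e_n=|\F(\mathsf g_n)|_\ell$ and $U_n=|\mathsf g_n|_{m+q}$.

Suppose that $|\mathsf g_n-g^0|_q\le\eta_0/2$ and $e_n\le\e$, so that
$\mathsf g_n$ is admissible. By \eqref{tameL} and the Moser estimate
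$|\F(\mathsf g_n)|_{m+\ell}\lesssim U_n$, we have
\[
|h_n|_0\lesssim\e^{-k}e_n,\qquad |h_n|_m\lesssim\e^{-k}U_n,\qquad
k=\max\{k_0,k_m\}.
\]
Moreover $\F(\mathsf g_{n+1})$ is the sum of
$L(\mathsf g_n)(\Pi_{\vartheta_n}-1)h_n$ and a quadratic Taylor remainder. We
choose $\vartheta_0=\e^{-2k-1}$. For small $\delta$ all constants are then
absorbed by one factor $\vartheta_n$, and we get
\begin{gather*}
|\mathsf g_{n+1}-\mathsf g_n|_q\le\vartheta_n^{q+1}e_n,\qquad
U_{n+1}\le\vartheta_n^{q+1}U_n,\\
e_{n+1}\le\tfrac12\vartheta_n^{2q+1}e_n^2+\tfrac12\vartheta_n^{q+1-m}U_n .
\end{gather*}
For the last line the increment must be small in $C^q$, which will follow from
the first line. We claim that
\begin{equation}\label{induct}
e_n\le\vartheta_n^{-4q-2},\qquad U_n\le\vartheta_n^{2q+2}.
\end{equation}
Since $\e$ is bounded below by a power of $\delta$, this holds for $n=0$ by
Proposition~\ref{approx}, if we first take $j$ large and then $\delta$ small.
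If \eqref{induct} holds up to $n$, then
\begin{equation}\label{incr}
|\mathsf g_{n+1}-\mathsf g_n|_q\le\vartheta_n^{-3q-1},\qquad
U_{n+1}\le\vartheta_n^{3q+3},\qquad e_{n+1}\le\vartheta_n^{-6q-3}.
\end{equation}
This is \eqref{induct} for $n+1$. The sum of the increments is $O(\e)$, so the
conditions supposed above persist. Hence $\mathsf g_n$ converges in $C^q$ to a
solution $g$ of \eqref{HL1}, with $|g-g^0|_q\lesssim\delta^2$. By
Lemma~\ref{structure} (1), $g$ also satisfies \eqref{HL2}.

To see that $g$ is smooth, fix $\delta$, $\e$ and any $i$. By \eqref{tameL},
$|\mathsf g_{n+1}|_{i+q}\le C\vartheta_n^q|\mathsf g_n|_{i+q}$, where $C$ now
depends on $i,\delta,\e$. Since $\vartheta_n\ge C$ for large $n$, we get
$|\mathsf g_n|_{i+q}\le C'\vartheta_n^{2q+2}$ for all $n$. The exponent does
not depend on $i$. Interpolation with \eqref{incr} therefore shows that
$\mathsf g_n$ converges in $C^\infty$.
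\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}. Part {\rm2}]
We now prove uniqueness. The solution $g$ of Part 1 is admissible. Let $g+u$
be another smooth solution with the same data on $[0,T']$, $T'\le T$. Let
$[0,t_0]$ be the largest interval on which $u=0$, and suppose $t_0<T'$. By the
equation, $u$ vanishes to infinite order at $t_0$. We extend it by zero to
$t<0$, and take norms on $(-\infty,t]\times\Sigma$. Since $L(g)u$ is a
quadratic Taylor remainder, \eqref{low} and interpolation give
\[
|u|_0\le C|u|_9^2\le C|u|_0|u|_{18},
\]
with $C$ independent of $t$. As $t\downarrow t_0$ we have $|u|_{18}\to0$.
Hence $u$ vanishes beyond $t_0$, which is a contradiction.

By uniqueness, the solution of Part 1 does not depend on $\ell$. Since $\ell$
is arbitrary, $|g-g^0|_q=O(\delta^2)$ for every $q$.
\end{proof}

\section{Instability for the other scalings}
Let the hypotheses of Theorem \ref{unstable} hold, and normalize $a_0(0)=1$.
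In this section the geometric operators and the norms refer to $\hat g$. For
metrics $a(t)^2\hat g$, \textbf{HL} is an ordinary differential equation which
depends smoothly on $(\e,\delta^2)$. Its solution $a$ with the data of $a_0$
converges to $a_0$ in $C^\infty$. We put $H=\dot a/a$ and $g=a^2(\hat g+u)$.
With one index raised, \eqref{HL1} reads
\[
\partial_tP^i_j+\kappa P^i_j-\tfrac12\langle K,P\rangle\delta^i_j+E^i_j=0 .
\]
The terms linear in $u$ which contain $H\tr\dot u$ outside of $G\dot u$
cancel, and we obtain
\begin{equation}\label{pert}
\ddot u+3H\dot u+2G^{-1}\hat A(t)u=\mathcal Q .
\end{equation}
Here $\mathcal Q$ is a smooth function of $t$, $\dot u$ and the spatial
derivatives of $u$ up to order six, and it vanishes to second order at $u=0$.
The operator $\hat A$ is the linearization of $E^i_j$, and it is symmetric.
On the background $E^i_j$ is a constant multiple of the identity. Hence
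$\hat AS=0$ and $\Div\hat A=0$.

The space of symmetric tensors is the orthogonal sum of three parts: the
transverse traceless tensors, the tensors $S\xi$ with $d^*\xi=0$, and the
blocks spanned by $Y\hat g$ and $\nabla^2Y$. Here $Y$ runs through an
orthonormal basis of eigenfunctions, $-\Delta Y=\nu Y$. The operators $G$ and
$\hat A$ preserve each of these spaces, and $\hat A\nabla^2Y=0$. By
covariance, $\hat A(Y\hat g)$ is a combination of $Y\hat g$ and $\nabla^2Y$
whose coefficients are polynomials in $\nu$. The condition $\Div\hat A=0$ and
\eqref{symbol} give, for $\nu>0$,
\[
\hat A(Y\hat g)=\alpha\{\nabla^2Y+(\nu-2\kk)Y\hat g\},\qquad
2a^2\alpha=p_S(\delta^2\nu/a^2)+O(\delta^2+\delta^4\nu).
\]
The remainder satisfies the same bound after differentiation in $t$.
Therefore
\begin{equation}\label{omega}
2G^{-1}\hat A(Y\hat g)=\omega^2Y\hat g+2\alpha\nabla^2Y,\qquad
\omega^2(t,\nu)=2\alpha\,\frac{\e\nu+2\kk}{3\lambda-1}.
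\end{equation}
Let $\Gamma^2$ be the maximum of $-\omega^2(0,\nu)$ over the positive
eigenvalues. Let it be attained at $\nu_*$, with eigenfunction $Y_*$.

\begin{lemma}\label{growth}
For small $\delta$ we have
\begin{equation}\label{Gamma}
\delta^{-|p-2|/2}\lesssim\Gamma\lesssim\nu_*^{3/2},\qquad
\nu_*\lesssim\delta^{-2}+\e^{-1}.
\end{equation}
Moreover, the following assertions hold for $0\le t\le\Gamma^{-1/2}$.

{\rm(1)} The solution of \eqref{pert} with a given source $\mathcal Q$ and
zero data satisfies
\[
\|u(t)\|_0+\|\dot u(t)\|_0\lesssim
\int_0^te^{\Gamma(t-t')}\|\mathcal Q(t')\|_6\,dt' .
\]

{\rm(2)} The solution with $\mathcal Q=0$ and data $(Y_*\hat g,0)$ satisfies
$\|u\|_0+\|\dot u\|_0\lesssim\nu_*^3e^{\Gamma t}$. Its coefficient $z$ of
$Y_*\hat g$ satisfies $\dot z+\Gamma z\gtrsim\Gamma e^{\Gamma t}$.
\end{lemma}

\begin{proof}
By Weyl's law, $[\nu/2,\nu]$ contains an eigenvalue for every large $\nu$. If
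$p<2$, we take an eigenvalue comparable to $x_0\delta^{-2}$ with a small fixed
$x_0$. Then $\alpha\le-c$ and $\Gamma^2\gtrsim\e\delta^{-2}$. If $p>2$ and
$\kk<0$, we take one in $[|\kk|/(2\e),|\kk|/\e]$. Then $\e\nu+2\kk\le-|\kk|$
and $\Gamma^2\gtrsim\alpha\gtrsim(\delta^2/\e)^2$. The other bounds in
\eqref{Gamma} are clear from \eqref{omega}.

If $\delta^2\nu$ exceeds a large constant, then $|\partial_t\alpha|\lesssim\alpha$.
Otherwise $|\partial_t\omega^2|\lesssim1+\e\delta^{-2}\lesssim\Gamma^2$. Thus
$|\partial_t\omega^2|\lesssim|\omega^2|+\Gamma^2$ in both cases. For
$t\le\Gamma^{-1/2}$ it follows that
\[
\omega^2(t,\nu)\ge-\Gamma^2-C\Gamma^{3/2},\qquad
\omega^2(t,\nu_*)\le-\Gamma^2+C\Gamma^{3/2}.
\]

On the transverse traceless tensors, the energy estimate and the proof of
\eqref{garding} give a growth rate $O(1)$. The same rate holds on the tensors
$S\xi$, and on the finitely many blocks with $\nu$ below a fixed constant. On
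the other blocks, $Y\hat g$ and $\nu^{-1}\nabla^2Y$ form a uniformly
nondegenerate basis. If $z,z_1$ are the coefficients of $u$ in this basis, the
homogeneous equation becomes
\[
\ddot z+3H\dot z+\omega^2z=0,\qquad
\ddot z_1+3H\dot z_1=-2\alpha\nu z,\qquad |\alpha\nu|\lesssim\nu^3 .
\]
The energy $\dot z^2+(\omega^2+2\Gamma^2)z^2$ has logarithmic derivative at
most $2\Gamma+C\Gamma^{1/2}$. Since $t\Gamma^{1/2}\le1$, Duhamel's formula
gives (1) and the upper bound in (2). For the solution in (2), $z$ and $\dot z$
stay nonnegative, and
\[
\partial_t(\dot z+\Gamma z)\ge(\Gamma-C\Gamma^{1/2})(\dot z+\Gamma z).
\]
This gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{unstable}}]
We use a bootstrap argument of the type introduced by Guo-Strauss \cite{GS}.
Put $\eta=e^{-\sqrt\Gamma}$ and
\[
g_0=(1+\eta Y_*)\hat g,\qquad K_0=H(0)g_0 .
\]
These data satisfy \eqref{HL2}, and they correspond to $u(0)=\eta Y_*\hat g$,
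$\dot u(0)=0$. By \eqref{Gamma}, they differ from those of $g^0$ by
$O(\delta^n)$ in $C^\infty$ for every $n$.

Suppose that the solutions converge to $g^0$ in $C^\infty([0,T']\times\Sigma)$
along some sequence. Then $u$ and $\dot u$ are bounded in every $H^s$. With
$y=\|u\|_0+\|\dot u\|_0$, interpolation gives
\[
\|\mathcal Q\|_6\lesssim(\|u\|_{14}+\|\dot u\|_{14})^2\lesssim y^{3/2}.
\]
Put $\psi(t)=\eta e^{\Gamma t}$, and define $t_*$ by $\psi(t_*)=\nu_*^{-12}$.
By \eqref{Gamma}, $\nu_*\to\infty$ and $0<t_*<\Gamma^{-1/2}<T'$ for small
$\delta$. Let $u_1$ be the difference between $u$ and the solution of the
linear equation with the same data. As long as $t\le t_*$ and
$y\le C_1\nu_*^3\psi$, Lemma \ref{growth} (1) gives
\[
\|u_1\|_0+\|\dot u_1\|_0\lesssim(C_1\nu_*^3\psi)^{3/2}
\lesssim C_1^{3/2}\nu_*^{-3/2}\psi .
\]
We fix $C_1$ large. By Lemma \ref{growth} (2) and continuity, these bounds
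then hold on the whole of $[0,t_*]$ for small $\delta$. Consequently the
coefficient of $Y_*\hat g$ in $\dot u+\Gamma u$ at $t=t_*$ is at least
$c\Gamma\nu_*^{-12}$. On the other hand, it is $O(\Gamma\nu_*^{-13})$, because
$u$ and $\dot u$ are bounded in $H^{26}$. This is impossible as
$\nu_*\to\infty$.
\end{proof}

\end{document}
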